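# Exact laws of ergodicity recovery for random walk in quenched disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time averages along different trajectories in a static disordered medium approach one another very slowly. We determine the rate for the two-dimensional trap dynamics in equilibrium, on landscapes with finite correlation range and finite mean sojourn time. When the sojourn times have tail exponent $\alpha$, the ergodicity breaking parameter decays as $(\ln T/T)^{\alpha-1}$ for $1<\alpha<2$, as $\ln^2T/T$ for $\alpha=2$, and as $\ln T/T$ for $\alpha>2$. The amplitudes are obtained exactly. For $1<\alpha<2$ we also derive the whole crossover in a single sample of size $L$, which occurs at $T\sim L^{2/\alpha}\ln L$. The $1/N$ law proposed for the mean of $N$ first-passage times does not survive in large samples. Finally, no unbiased single-trajectory estimator of the diffusivity has a variance that decays faster than that of the time-averaged mean squared displacement.

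## I. Introduction

Single-particle tracking in cells and colloids yields diffusivities that differ from one trajectory to the next. The scatter is usually measured by the ergodicity breaking parameter (EB), the relative variance of the time-averaged mean squared displacement (TAMSD) [1]. Its decay with the observation time $T$ tells how long a trajectory must be to represent the medium.

For traps with infinite mean sojourn time the scatter persists [1–3]. The case of finite mean was studied by Luo and Yi [4] on a locally correlated "extreme landscape" [5]. Their simulation at $\alpha=1.2$ showed a decay of EB much slower than $1/T$, whose law was left open. They proposed the mean of $N$ successive first-passage times as an alternative observable, and argued that its relative variance decays as $1/N$.

Several earlier results bear on this problem. For a fixed finite sample, Akimoto, Barkai and Saito obtained $\mathrm{EB}\propto1/T$, using a mean-field approximation [6]. For a diffusivity that evolves independently of the particle, EB is governed by the diffusivity correlation function [7], and renewal models give slow power laws [8]. In static media with finite variance, mode-coupling theory predicts a $t^{-d/2}$ tail for the related Burnett correlation [9], and a systematic expansion exists in one dimension [10]. The diffusivity correlation as a function of step number was computed in [11]. Limit laws for the time taken by a given number of steps are known from random walk in random scenery [12,13]. Those laws describe typical trajectories and do not determine EB, which for $\alpha<2$ turns out to be far larger than the square of the typical fluctuation.

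In this paper we obtain EB in the quenched medium without a decoupling approximation or an expansion in moments. Our finite-variance law agrees with what [9,12] lead one to expect. To our knowledge, the laws for infinite variance, the single-sample crossover and the optimality of the TAMSD are new.

Section II reduces EB to a resolvent. Sections III and IV treat the infinite medium and a finite sample. Section V examines the first-passage approach and other observables. Sections VI and VII contain the discussion and the summary. Appendix A supplies a Laplace inversion, and Appendix B covers other dimensions.

## II. Ergodicity of the trap dynamics: revisited

A particle on the unit square lattice waits at site $x$ for an exponential time of mean $\tau_x$, then jumps to a uniformly chosen neighbour. The generator is $\tau^{-1}\nabla^2$, where $\nabla^2\phi_x=\frac14\sum_{y\sim x}(\phi_y-\phi_x)$. We assume that

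1. the law of $\{\tau_x\}$ is translation invariant;
2. its values on two sets at distance greater than $R$ are independent;
3. $\tau_x\ge\tau_{\min}>0$, and $m=\mathbb E\tau_0<\infty$.

Here $\mathbb E$ is the disorder average. The extreme landscape is the example

$$\tau_x=\max_{y\in x+B}\eta_y,\qquad W_y=n\eta_y,\qquad P(W_y>v)=cv^{-\alpha}\quad(v\ge c^{1/\alpha}),\tag{1}$$

with independent $\eta_y$ and $\alpha>1$. The basin $B=\{|y|<r_c\}$ has $n$ sites, and $R=2r_c$. The units of [4] give $c=4^{-\alpha}n^{\alpha-1}$. The ordinary quenched trap model has $n=1$.

As in [4], trajectories start in equilibrium, and $\langle\cdot\rangle$ is the average over them. In a fixed periodic $L\times L$ sample, the starting site has weight proportional to $\tau_x$ and displacements are unwrapped. In the infinite medium, the particle starts at the origin and the landscape has weight $\tau_0/m$. In both cases detailed balance makes the process seen from the particle stationary and reversible. The formulas of this section hold for a finite sample if $\mathbb E$ is read as the spatial average and $m$ as the sample mean.

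We write $\simeq$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. Constants $C$ do not depend on time, Laplace variable or sample size.

Cut a trajectory of duration $T=M\Delta$ into $M$ segments with displacements $\delta_k$, at fixed lag $\Delta$. Then

$$\overline{\delta^2}=\frac1M\sum_{k=1}^M|\delta_k|^2,\qquad \mathrm{EB}=\frac{\operatorname{Var}\overline{\delta^2}}{\langle\overline{\delta^2}\rangle^2}.\tag{2}$$

Let $A(t)=\int_0^tdt'/\tau_{x(t')}$, which has mean $t/m$, and let $A_k$ be its increment over segment $k$. Define

$$\rho(t)=\Big\langle\frac{m^2}{\tau_{x(0)}\tau_{x(t)}}\Big\rangle-1,\qquad V(T)=\frac{\operatorname{Var}A(T)}{(T/m)^2}=\frac2{T^2}\int_0^T(T-t)\rho(t)\,dt.\tag{3}$$

Since $\nabla^2|x|^2=1$, the variables $|\delta_k|^2$ and $A_k$ have the same conditional mean given the state at the start of the segment, or at any earlier time. By reversibility, this is also true given the state at its end. For $j<k$, condition on the state at the end of segment $j$. Past and future are then independent, so $\langle|\delta_j|^2|\delta_k|^2\rangle=\langle A_jA_k\rangle$.

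For the diagonal terms, $\nabla^2|x|^4=4|x|^2+1$ and the same time reversal give

$$\langle|x(t)-x(0)|^4\rangle=4\int_0^t\Big\langle\frac{A(t')}{\tau_{x(t')}}\Big\rangle dt'+\frac tm=2\langle A(t)^2\rangle+\frac tm.\tag{4}$$

Summing over all pairs of segments yields the exact identity

$$\mathrm{EB}=V(T)+\frac{\Delta[1+V(\Delta)]+m}{T}.\tag{5}$$

A relation of the type found in [7] thus holds even though the diffusivity is tied to the position. As $V(\Delta)\le m/\tau_{\min}$, the last term is $O(1/T)$.

Reversibility also gives $\rho(t)=\int e^{-\gamma t}\mu(d\gamma)$ for a positive measure $\mu$ on $[0,\infty)$. Hence $V$ and the Laplace transform of $\rho$ are

$$V(T)=\int F(\gamma T)\,\mu(d\gamma),\qquad\hat\rho(s)=\int\frac{\mu(d\gamma)}{s+\gamma},\qquad F(x)=\frac{2(e^{-x}-1+x)}{x^2}.\tag{6}$$

From $\frac{2-x}{2+x}\le e^{-x}\le\frac1{1+x}$ we get

$$\frac1{1+x}\le F(x)\le\frac2{1+x},\qquad\text{so}\qquad V(T)\asymp\frac{\hat\rho(1/T)}T.\tag{7}$$

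Put $\xi=\tau-m$ and $H=s\tau-\nabla^2$, acting on stationary fields. Applying the resolvent of the generator to $m/\tau-1=-\xi/\tau$ gives

$$J(s)\equiv m\hat\rho(s)=\mathbb E[\xi H^{-1}\xi].\tag{8}$$

Let $\phi$ be a trial field with residual $\zeta=\xi-H\phi$. Then $J-\mathbb E[\xi\phi]=\mathbb E[\zeta H^{-1}\xi]$. The Cauchy–Schwarz inequality and $H\ge s\tau$ imply

$$\big(J-\mathbb E[\xi\phi]\big)^2\le J\,\mathbb E[\zeta H^{-1}\zeta]\le J\,\mathbb E\frac{\zeta^2}{s\tau}.\tag{9}$$

We call the last average the *cost* of $\zeta$. A trial field of small cost determines $J$.

## III. Ergodicity recovery of random walk in the infinite quenched medium

The Green function $G$ of $sm-\nabla^2$ has Fourier transform $[sm+1-\frac12(\cos k_1+\cos k_2)]^{-1}$. It follows that, as $s\to0$,

$$g\equiv G(0)=\frac1\pi\ln\frac1s+O(1),\qquad|G(y)-g|\le C|y|^2,\qquad\sum_yG(y)^2\le\frac Cs.\tag{10}$$

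The first-order choice $\phi=G*\xi$ fails when $\tau$ has infinite variance. We saturate the deep traps, in the manner of the single-site $t$-matrix of impurity scattering [14], but use the total sojourn time of the neighbourhood:

$$h=\frac1{sg},\qquad S_x=\sum_{|y-x|\le R}\tau_y,\qquad\theta_x=\frac h{h+S_x},\qquad q_x=\xi_x\theta_x.\tag{11}$$

The trial field is $\phi=G*p$, with $p=q-\mathbb Eq$. Errors will be measured by

$$K=K(h)=\mathbb E[\tau_0\min(\tau_0,h)].$$

As $h\to\infty$, $K$ stays bounded away from zero, and $K/h\to0$ by dominated convergence.

We have $|\xi_x|\le C\tau_x$, and $\tau_y\theta_x\le\min(\tau_y,h)$ whenever $|x-y|\le R$. For any two sites, $\mathbb E[\tau_x\min(\tau_y,h)]\le2K$, as one sees by replacing both sojourn times with the larger. Together with $1-\theta_0=\theta_0S_0/h$, these facts give

$$|q|\le Ch,\qquad\mathbb E[\tau_x|q_y|]\le CK,\qquad\mathbb Eq^2\le CK,\qquad|\mathbb Eq|\le\mathbb E|\xi-q|\le\frac{CK}h.\tag{12}$$

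Since $H\phi=p+s\xi\phi$, the residual at the origin consists of four terms:

$$\zeta_0=\mathbb Eq\Big[1+s\xi_0\!\!\sum_{|y|\le2R}\!\!G(y)\Big]-s\xi_0\!\!\sum_{|y|\le2R}\!\![G(y)-g]q_y-s\xi_0\phi_0^{\rm far}+\frac{\xi_0b}h.\tag{13}$$

Here $\phi_0^{\rm far}=\sum_{|y|>2R}G(y)p_y$ and $b=\theta_0S_0-\sum_{|y|\le2R}q_y$.

By Eqs. (10) and (12), the first term costs at most $CgK^2/h$, and the second at most $CshK=CK/g$. In the third, $\phi_0^{\rm far}$ is independent of $\tau_0$, and $p$ has dependence range $3R$. Its cost is therefore at most $CsK\sum_yG(y)^2\le CK$.

The fourth term costs at most $C(g/h)\mathbb E[\tau_0b^2]$. To bound it, write

$$b=\sum_{|y|\le R}\tau_y\theta_0\theta_y\frac{S_y-S_0}h-\sum_{R<|y|\le2R}\tau_y\theta_y+m\sum_{|y|\le2R}\theta_y.\tag{14}$$

The last sum is bounded. Each term of the middle sum is at most $\min(\tau_y,h)$, which is independent of $\tau_0$, so $\mathbb E[\tau_0(\tau_y\theta_y)^2]\le mK$.

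In the first sum, the sites common to $S_y$ and $S_0$ cancel. What remains is a bounded number of terms $\pm\beta$, where $\beta=\tau_y\tau_z\theta_0\theta_y/h$ and $z$ is of one of two kinds.

- If $|z|>R$ and $|z-y|\le R$, then $\tau_y\theta_0\le h$ gives $\beta\le\min(\tau_z,h)$. Independence of $\tau_0$ and $\tau_z$ yields $\mathbb E[\tau_0\beta^2]\le mK$.
- If $|z|\le R$ and $|z-y|>R$, then $\tau_0\theta_y\le h$ gives $\tau_0\beta\le\tau_y\tau_z$, while $\tau_z\theta_0\le h$ gives $\beta\le\min(\tau_y,h)$. Independence of $\tau_y$ and $\tau_z$ again yields $\mathbb E[\tau_0\beta^2]\le mK$.

Thus $\mathbb E[\tau_0b^2]\le CK$, whatever the correlations within distance $R$. Altogether,

$$\mathbb E\frac{\zeta^2}{s\tau}\le CgK\Big(\frac1g+\frac Kh\Big)=o(gK).\tag{15}$$

Only nearby sites contribute to $\mathbb E[\xi\phi]=\sum_{|y|\le2R}G(y)\mathbb E[\xi_yq_0]$, which is $O(gK)$. Equations (9) and (15) then give $J=O(gK)$, and consequently

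$$J=g\,\mathbb E\sum_{|y|\le2R}\xi_yq_0+o(gK).\tag{16}$$

If $\mathbb E\tau^2<\infty$, the average tends to $\sigma^2=\sum_y\operatorname{Cov}(\tau_0,\tau_y)$ by dominated convergence. In this case we assume $\sigma^2>0$. That holds for Eq. (1), because increasing functions of independent variables have nonnegative covariance.

If $\mathbb E\tau^2=\infty$, then $K\to\infty$. Let $f(v)=v/(1+v/h)$. The sum in Eq. (16) differs from $\tau_0f(S_0)$ by terms bounded by constants, by single factors $\tau$, or by products of two independent factors. The difference therefore has bounded absolute mean. Moreover $K/2\le\mathbb E[\tau_0f(S_0)]\le CK$. We conclude that

$$J\simeq g\sigma^2\quad(\mathbb E\tau^2<\infty),\qquad J\simeq g\,\mathbb E[\tau_0f(S_0)]=\mathbb E\frac{\tau_0}{s+1/(gS_0)}\quad(\mathbb E\tau^2=\infty).\tag{17}$$

At $s=u/T$ with $u$ fixed, $g$ may be replaced by $\pi^{-1}\ln T$. By Appendix A, we may then replace $\mu$ in $V(T)$ by any positive measure with an equivalent transform. In the first case we take the density $\sigma^2/\pi m$ on $[0,1]$. In the second we put weight $\tau_0/m$ at $\gamma=\pi/(S_0\ln T)$ and average over the disorder. In both cases $V\gg1/T$, so Eq. (5) gives our first main result:

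$$\boxed{\ \mathrm{EB}\simeq\begin{cases}\dfrac{2\sigma^2}{\pi m}\dfrac{\ln T}T,&\mathbb E\tau^2<\infty,\\[3mm]\dfrac1m\,\mathbb E\Big[\tau_0F\Big(\dfrac{\pi T}{S_0\ln T}\Big)\Big],&\mathbb E\tau^2=\infty.\end{cases}\ }\tag{18}$$

No form of the tail has been assumed. By Eq. (7), the order of magnitude depends only on the one-site distribution:

$$\mathrm{EB}\asymp\frac{K(h)}h,\qquad h=\frac T{\ln T}.\tag{19}$$

Ergodicity therefore always recovers, and never as fast as $1/T$.

For the extreme landscape, let $y_*$ maximize $\eta$ over $B$. The $n$ sites whose basins contain $y_*$ lie within distance $R$ of the origin, so $n\eta_{y_*}\le S_0\le n\sum_{|z|\le2R}\eta_z$. Also $0\le f'\le1$, and $\eta_yf(W_y)\le n\eta_y\eta_{y_*}$ for $y\in B$. Hence

$$\Big|\tau_0f(S_0)-\sum_{y\in B}\eta_yf(W_y)\Big|\le2n\sum_{y\ne z;\ |y|,|z|\le2R}\eta_y\eta_z.\tag{20}$$

The right side has finite mean and does not depend on $h$. For $\alpha\le2$ we may thus replace both $\tau_0$ and $S_0$ by $W_0$ in Eq. (17), and hence in Eq. (18). With $h=\pi T/\ln T$, this gives

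$$\mathrm{EB}\simeq\frac{\alpha c}m\,h^{1-\alpha}\int_0^{hc^{-1/\alpha}}x^{\alpha-2}F(x)\,dx.$$

The integral follows from $F(x)=2\int_0^1(1-u)e^{-xu}du$ when $\alpha<2$, and from $F(x)\simeq2/x$ when $\alpha=2$. We arrive at

$$\boxed{\ \mathrm{EB}\simeq\begin{cases}\dfrac{2\alpha c\,\Gamma(\alpha-1)}{m(2-\alpha)(3-\alpha)}\Big(\dfrac{\ln T}{\pi T}\Big)^{\alpha-1},&1<\alpha<2,\\[3mm]\dfrac{4c}{\pi m}\dfrac{\ln^2T}T,&\alpha=2,\\[3mm]\dfrac{2\sigma^2}{\pi m}\dfrac{\ln T}T,&\alpha>2.\end{cases}\ }\tag{21}$$

## IV. Ergodicity recovery of random walk in a finite sample

A simulation uses one sample, and $T$ may exceed the escape time of its deepest basin. We now take the landscape (1) on the $L\times L$ torus, with $1<\alpha<2$. Both $L$ and $T$ tend to infinity, with no relation imposed between them. We write $[\cdot]_L$ for the spatial average. The symbols $\simeq$, $O_P$ and $o_P$ refer to probability over samples.

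Fix a large number $a$, and condition on all $W_y\le\ell=aL^{2/\alpha}$. This event has probability at least $1-ca^{-\alpha}$. The $\eta_y$ remain independent, so Eqs. (12) and (20) and the bound on $b$ hold uniformly in $L$. In the following estimates $\mathbb E$, $m$, $\xi$ and $K$ refer to the conditioned law. Both its mean and the sample mean converge to the original $m$. We have

$$K\asymp\min(h,\ell)^{2-\alpha},\qquad\mathbb E\xi^2\le C\ell^{2-\alpha}.$$

Let $G$ be the torus Green function with the mode $k=0$ removed. The middle bound of Eq. (10) is unchanged. Since $|k|\ge2\pi/L$, the other two become

$$g=\frac1\pi\ln\min(s^{-1},L^2)+O(1),\qquad\sum_yG(y)^2\le C\min(s^{-1},L^2).\tag{22}$$

In particular $g$, $h$ and $K$ all diverge.

We use the same trial field. The source in Eq. (8) is now $\xi-[\xi]_L$, and $(sm-\nabla^2)\phi=q-[q]_L$. The only change in Eq. (13) is that the constant term $\mathbb Eq$ becomes $-[\xi-q]_L$, which is $O_P(K/h)$ by Eq. (12). The remaining terms have the same bounds on their mean cost as before. By Markov's inequality, the cost in the sample is $o_P(gK)$.

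Since $[\phi]_L=0$, the main term in Eq. (9) is

$$[\xi\phi]_L=L^{-2}\sum_{x,y}G(x-y)\,\xi_xp_y.$$

By the estimates following Eq. (16) and by Eq. (20), the pairs with $|x-y|\le2R$ contribute $g[Wf(W)]_L+O_P(g+K)$.

For each remaining pair, $\xi_x$ and $p_y$ are independent and centred. Two such pairs are uncorrelated unless every point of each lies within $3R$ of the other pair. Each pair is thus correlated with a bounded number of others, and the second moment of their total contribution is at most

$$CL^{-2}\,\mathbb E\xi^2\,\mathbb Ep^2\sum_yG(y)^2\le C\min\Big(1,\frac{gh}{L^2}\Big)\ell^{2-\alpha}K.$$

For $h\ge\ell$ this is $O(K^2)$. For $h<\ell$ it is $O(gK^2)$, because $h\ell^{2-\alpha}/L^2=a^\alpha h\ell^{2-2\alpha}\le a^\alpha h^{2-\alpha}$. Equation (9) now gives

$$J=g[Wf(W)]_L+o_P(gK).\tag{23}$$

It remains to check that the first term dominates. Take $v=\min(h,\epsilon L^{2/\alpha})$ with $\epsilon$ small. The number of sites with $W_y\ge v$ is binomial, with mean of order $L^2v^{-\alpha}\ge\epsilon^{-\alpha}$. By Chebyshev's inequality it exceeds half its mean with probability $1-O(\epsilon^\alpha)$. Each such site has $Wf(W)\ge v^2/2$. On this event $[Wf(W)]_L\ge v^{2-\alpha}/C$, which is of order $K$ at fixed $a$ and $\epsilon$.

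Letting $\epsilon\to0$ and $a\to\infty$ proves $J\simeq g[Wf(W)]_L$ without conditioning. Appendix A and Eq. (5) then give our second main result:

$$\boxed{\ \mathrm{EB}\simeq\frac1{mL^2}\sum_yW_y\,F\Big(\frac T{g_*W_y}\Big),\qquad g_*=\frac1\pi\ln\min(T,L^2).\ }\tag{24}$$

Each deep basin acts as one relaxation mode. Its amplitude is its Boltzmann weight $W_y/mL^2$, and its lifetime is $g_*W_y$. The longest lifetime is of order

$$T_*=g_*(cL^2)^{1/\alpha}\asymp L^{2/\alpha}\ln L.$$

For $T\ll T_*$, the sum reduces to the first line of Eq. (21). Indeed, put $h=T/g_*$. The terms with $W_y>ah$ carry a fraction $O(a^{1-\alpha})$ of the mean, and the rest have relative variance $O(h^\alpha/L^2)\to0$ at fixed $a$.

For $T\gg T_*$, all arguments of $F$ are large, and

$$\mathrm{EB}\simeq\frac{2Z_L}{\pi m}\,L^{4/\alpha-2}\,\frac{\ln\min(T,L^2)}T,\qquad Z_L=L^{-4/\alpha}\sum_yW_y^2.\tag{25}$$

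By the generalized central limit theorem [15], $Z_L$ converges in law to a positive stable variable with Laplace transform $\exp[-c\,\Gamma(1-\alpha/2)u^{\alpha/2}]$. The late $1/T$ decay of a finite sample thus has an amplitude that diverges with $L$ and remains random.

## V. Ergodicity recovery of the first-passage time and other observables

Represent the walk by a simple random walk $Y_j$ and unit exponential variables $e_j$, all independent of each other and of the landscape. The $j$th waiting time is $\tau_{Y_j}e_j$.

In the first-passage approach [4], a segment ends when the particle reaches distance $r$ from the start of that segment. The step counts of the segments depend only on $Y$. They are independent and identically distributed, with exponential tails and a mean that we call $\nu$. If $N$ segments take $k_N$ steps, their total duration and the relative variance of the mean first-passage time are

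$$\Theta=\sum_{j<k_N}\tau_{Y_j}e_j,\qquad\mathrm{VT}=\frac{\operatorname{Var}\Theta}{\langle\Theta\rangle^2}.$$

Let $l_x$ count the $j<k_N$ with $Y_j-Y_0=x$.

Consider first a finite sample of the landscape (1) with $1<\alpha\le3$. The first waiting time alone gives $\langle\Theta^2\rangle\ge2[\tau^3]_L/[\tau]_L$. By the Cauchy–Schwarz inequality, the Boltzmann average of $\tau_{Y_0+x}$ is at most $[\tau^2]_L/[\tau]_L$ for every $x$. Since $\sum_x\langle l_x\rangle=N\nu$, we get

$$1+\mathrm{VT}\ge\frac{2[\tau]_L[\tau^3]_L}{N^2\nu^2[\tau^2]_L^2}.\tag{26}$$

Now $[\tau^3]_L\to\infty$, while for every $v$

$$[\tau^2]_L\le v[\tau]_L+[\tau\mathbf 1_{\tau>v}]_L^{1/2}[\tau^3]_L^{1/2}.$$

Taking $L\to\infty$ and then $v\to\infty$ shows that $[\tau^2]_L^2/[\tau^3]_L\to0$. **For $1<\alpha\le3$ and every fixed $N$, VT diverges in probability with the sample size.**

Next consider the infinite medium with $\mathbb E\tau^3<\infty$ and $\sigma^2>0$. Write

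$$\Theta=\sum_xl_x\xi_x+mk_N+\sum_{j<k_N}\tau_{Y_j}(e_j-1).$$

The last two terms have variance $O(N)$. In the first,

$$\langle\xi_x\xi_y\rangle=\operatorname{Cov}(\tau_x,\tau_y)+\mathbb E[\xi_0\xi_x\xi_y]/m.$$

The triple moment vanishes unless $|x|,|y|\le2R$, and $\langle\xi_x\rangle$ vanishes unless $|x|\le R$.

The local limit theorem gives $P(Y_j-Y_0=z)\simeq2/\pi j$ for fixed $z$ and $j$ of the right parity. For a fixed number $k$ of steps, summing over pairs of times gives $\sum_x\langle l_xl_{x+z}\rangle\simeq(2/\pi)k\ln k$ and $\langle l_x^2\rangle=O(\ln^2k)$. These counts increase with $k$ and are at most $k^2$. As $k_N/N$ concentrates exponentially at $\nu$, we may put $k=N\nu$. The triple moments and the means then contribute only $O(\ln^2N)$ to the variance, and

$$\mathrm{VT}\simeq\frac{2\sigma^2}{\pi m^2\nu}\frac{\ln N}N.\tag{27}$$

This coincides with EB at the mean duration $T=m\nu N$. The argument for $1/N$ in [4] treats segments far apart in order as far apart in space. A planar walk returns after $k$ segments with probability of order $1/k$, and these returns produce the logarithm.

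One may still hope for a better observable. Take the landscape (1) with any $\alpha>1$. Let $\Phi$ be any function of the trajectory on $[0,T]$ that estimates $D=1/4m$ without bias. By this we mean that $\langle\Phi\rangle=1/4m$ continues to hold when the density of $\eta$ is multiplied by any bounded normalized factor close to one. The estimator $\overline{\delta^2}/4\Delta$ has this property. We bound $\operatorname{Var}\Phi$, assumed finite, by the Cramér–Rao method [16].

Set $h=T/\ln T$ and multiply the density of each $\eta_y$ by $1+\epsilon\psi(\eta_y)$, where

$$\psi(\eta)=\frac{\min(\eta,h)-\mathbb E\min(\eta,h)}h.$$

At $\epsilon=0$ and for large $T$,

$$\frac{dm}{d\epsilon}=\frac nh\operatorname{Cov}\big(\tau_0,\min(\eta_0,h)\big)\ge\frac K{Ch}.\tag{28}$$

For $\alpha\le2$ this holds because the covariance is at least $K/n-m^2$ and $K\to\infty$. For $\alpha>2$, $K$ is bounded and the covariance tends to $\operatorname{Cov}(\tau_0,\eta_0)>0$.

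The number of jumps by time $T$ is at most $k_*=\max\{k:\tau_{\min}\sum_{j<k}e_j\le T\}$, a Poisson variable of mean $T/\tau_{\min}$. Both $\Phi$ and the Boltzmann weight therefore depend on $\eta$ only within

$$\Omega=\bigcup_{j\le k_*}(Y_j+B),$$

a set independent of $\eta$. The mean number of distinct sites visited in $k$ steps is asymptotic to $\pi k/\ln k$ [17], so $\langle|\Omega|\rangle\le Ch$.

The perturbed mean of $\Phi$ is $\langle\Phi\Pi\rangle/\langle\Pi\rangle$, with $\Pi=\prod_{y\in\Omega}[1+\epsilon\psi(\eta_y)]$. We may differentiate under the average, since $|\Omega|$ has all exponential moments. This gives

$$\frac{dD}{d\epsilon}=\operatorname{Cov}(\Phi,\Psi),\qquad\Psi=\sum_{y\in\Omega}\psi(\eta_y).$$

The Boltzmann weight affects only the sites in $B$. Each of these has $\langle\psi^2\rangle\le CK/h$, because $\eta_y\le\tau_0$. The other terms of $\Psi$ are independent and centred, with variance at most $K/h^2$. Hence $\langle\Psi^2\rangle\le CK/h$. Combining this with Eqs. (28) and (19) gives our third main result:

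$$\boxed{\ \operatorname{Var}\Phi\ge\frac{(dD/d\epsilon)^2}{\langle\Psi^2\rangle}\ge\frac K{Ch}\asymp\mathrm{EB}.\ }\tag{29}$$

Up to a constant factor, the TAMSD is an optimal unbiased estimator in all three regimes of Eq. (21), logarithms included.

## VI. Discussion

Two effects slow the recovery. Deep basins set the power of $T$, as long waiting times do in renewal models [8]. Returns to the same basin multiply its lifetime by $\pi^{-1}\ln T$, a factor that renewal models lack.

*Pinned trajectories.* For uncorrelated traps with $1<\alpha<2$, the stable limit theorem [13] corresponds to typical relative fluctuations of order $(\ln T/T)^{1-1/\alpha}$. Their square is much smaller than Eq. (21). EB is instead of the order of the Boltzmann weight of the basins whose lifetime exceeds $T$. This puts a number on the population splitting described in [4,5].

*The simulation of Luo and Yi.* At $\alpha=1.2$ the bulk law is $(\ln T/T)^{0.2}$. With $r_c=16$ and $L=1024$, our formula gives $T_*\approx3\times10^5$, comparable to the time $10^6$ beyond which they found central-limit reasoning applicable. This is only an order-of-magnitude comparison, since the $O(1)$ corrections to the logarithm matter for such wide basins.

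*Non-Gaussian diffusion.* By Eq. (4), the non-Gaussian parameter of the displacement $\delta$ over time $t$ is exactly

$$\frac{\langle|\delta|^4\rangle}{2\langle|\delta|^2\rangle^2}-1=V(t)+\frac m{2t}.$$

It therefore obeys Eqs. (18), (21) and (24) with the same amplitudes, which offers a test without free parameters in tracking data. Its power-law relaxation in rugged landscapes has recently been discussed in [18].

*Scope.* The results are leading asymptotics for equilibrium initial conditions and finite correlation range. They do not cover a fixed starting site in a fixed sample, and Eq. (29) does not constrain biased estimators.

## VII. Summary

We have determined how ergodicity recovers in the two-dimensional quenched trap dynamics with finite mean sojourn time. Equation (18) gives EB for general landscapes of finite correlation range, and Eq. (21) makes it explicit for the extreme landscape. For $1<\alpha<2$, Eq. (24) follows a single sample from the bulk law to a $1/T$ decay with a random, size-dependent amplitude.

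In large samples, the first-passage approach matches the TAMSD for $\alpha>3$ and has divergent relative variance for $1<\alpha\le3$. No unbiased estimator of the diffusivity improves on the rate of the TAMSD.

## Appendix A: From the Laplace transform to EB

Let $\mu$ and $\tilde\mu$ be finite positive measures on $[0,\infty)$, which may depend on $T$ and $L$. Suppose that for every fixed $u>0$,

$$\int\frac{\mu(d\gamma)}{u+\gamma T}\simeq\int\frac{\tilde\mu(d\gamma)}{u+\gamma T}.\tag{A1}$$

We show, following Karamata's approximation method, that $\int F(\gamma T)\,d\mu\simeq\int F(\gamma T)\,d\tilde\mu$.

The function $(1+x)F(x)$ is continuous in the variable $1/(1+x)\in[0,1]$, so it is a uniform limit of polynomials in that variable. Each power $(1+x)^{-k-1}$ is proportional to the $k$th $u$-derivative of $1/(u+x)$ at $u=1$. Finite differences approximate this derivative to within an arbitrarily small multiple of $1/(1+x)$. For every $\epsilon>0$ there are thus finitely many real $a_j$ and positive $u_j$ with

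$$\Big|F(x)-\sum_j\frac{a_j}{u_j+x}\Big|\le\frac\epsilon{1+x},\qquad x\ge0.$$

Let $I=\int d\tilde\mu/(1+\gamma T)$. Each $1/(u_j+x)$ is comparable to $1/(1+x)$, so by Eq. (A1) the two integrals of $F$ differ by at most $[2\epsilon+o(1)]I$. Equation (7) gives $I\le\int F(\gamma T)\,d\tilde\mu$, which proves the claim. Only finitely many $u_j$ enter for each $\epsilon$, so the argument also applies to convergence in probability.

## Appendix B: Other dimensions

In dimension $d$, the factor $1/4$ in $\nabla^2$ becomes $1/2d$. Equation (5) holds with $\Delta[1+V(\Delta)]$ multiplied by $2/d$.

For $d\ge3$, take independent traps, so that $R=0$. Then $g$ tends to $g_d$, the mean number of visits to the starting site, and $s\sum_yG(y)^2\to0$. The second term of Eq. (13) vanishes, and the other three cost $o(K)$. Equation (17) follows as before. For $1<\alpha<2$, the first line of Eq. (21) holds with $\pi^{-1}\ln T$ replaced by $g_d$.

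For $d=1$ and any $R$, we have $g\simeq(2ms)^{-1/2}$, $0\le G\le g$ and $\sum_yG(y)=1/sm$. Only the third term of Eq. (13) needs a new estimate. Split $\xi=\xi^<+\xi^>$, where $\xi^<=\min(\tau,v)-\mathbb E\min(\tau,v)$. The part containing $\xi^>$ costs at most $CgK\,\mathbb E[(\xi^>)^2/\tau]$, and the last factor vanishes as $v\to\infty$.

For the other part, put $U_x=\xi_x^<\phi_x^{\rm far}$ and use $H\ge(\tau_{\min}/m)(sm-\nabla^2)$ in the first inequality of Eq. (9). The quantity to bound is $s^2\sum_xG(x)\mathbb E[U_0U_x]$.

- For $|x|\le R$, we have $|\mathbb E[U_0U_x]|\le\mathbb EU_0^2\le Cv^2Kg/s$.
- For $|x|>R$, a term $\mathbb E[\xi_0^<p_y\,\xi_x^<p_z]$ with $|y|>2R$ and $|z-x|>2R$ vanishes unless $|z|\le2R$ and $|y-x|\le2R$. Hence $|\mathbb E[U_0U_x]|\le Cv^2g^2K$.

The total is at most $Cv^2sg^2K=o(gK)$. Taking $s\to0$ and then $v\to\infty$ establishes Eq. (17).

If $\hat\rho$ varies regularly at zero with index $-\kappa$, Karamata's Tauberian theorem [15] gives $\int_0^T\rho\,dt\simeq\hat\rho(1/T)/\Gamma(1+\kappa)$. One more integration gives $V(T)\simeq2\hat\rho(1/T)/[T\,\Gamma(2+\kappa)]$. For the landscape (1) in one dimension we obtain

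$$\mathrm{EB}\simeq\begin{cases}\dfrac{2\alpha c\,\Gamma(\alpha-1)\Gamma(2-\alpha)}{m\,\Gamma\big(\frac{7-\alpha}2\big)}\,(2mT)^{-(\alpha-1)/2},&1<\alpha<2,\\[3mm]\dfrac{8\sigma^2}{3m\sqrt{2\pi mT}},&\alpha>2.\end{cases}$$
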